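\documentclass[pra,aps,notitlepage,amsmath,amssymb]{revtex4-1}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\dn}{\mathrm{dn}}

\begin{document}
\title{Exact voltage-flux relation of an atomtronic SQUID in a quasi-1D toroidal condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the voltage-flux relation of an atomtronic dc-SQUID formed by two mobile barriers in a quasi-1D ring condensate. We use a zero-temperature hydrodynamic model that retains every sound mode of the ring and the full Josephson nonlinearity. For any screening parameter and any non-integer flux, we construct exact states with a nonzero mean density imbalance, and express their voltage through elliptic functions without fit parameters. We prove that these states are nonlinearly stable. An explicit barrier motion prepares them from a condensate at rest in any time longer than one sound transit time, which is optimal and removes the need for a relaxation stage. The voltage can be modulated down to zero at every screening parameter. In contrast to the two-mode model, it stays below the lowest phonon frequency, and its flux oscillation changes sign at a finite bias.
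\end{abstract}

\maketitle

\section{Introduction}

Ring-shaped condensates with tunable weak links are among the basic circuits of atomtronics \cite{Amico2021}. With two weak links, the ring is the counterpart of a superconducting dc-SQUID \cite{Clarke}. Rotation takes the place of the magnetic flux, relative motion of the barriers supplies a bias \cite{Giovanazzi2000}, and the density imbalance between the two arcs acts as the voltage. Experiments have observed the critical current and resistive flow of this circuit \cite{Ryu2013,Jendrzejewski2014,Gan2026}, and the dependence of the critical current on rotation \cite{Ryu2020}.

Kiehn, Singh and Mathey \cite{Kiehn2022} found in truncated Wigner simulations that the imbalance of a quasi-1D ring oscillates with the flux. Their work leaves two problems open. The first is the functional form of the oscillation. They fitted it with the formula of an overdamped electronic SQUID without screening, while noting that the condensate is not in that regime. The second is speed, since their protocol waits $2.2$\,s for the phase winding to relax.

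The analytic descriptions of this device that we know of assign one mode to each arc. They include two-mode models \cite{Ryu2020,Cataldo2020,Jezek2021} and a recent small-amplitude theory for many junctions \cite{Nesti2026}. Driven rings have also been studied numerically \cite{Pradhan2026}. However, each arc carries sound waves, which resonate with the Josephson oscillation \cite{Bidasyuk2016} and can damp it \cite{Polo2018}. The related transmission line resonances of electronic SQUIDs have been treated by a power balance \cite{Sinha2008}.

In this paper we address both problems in a model that keeps all sound modes. We show that the voltage states are generated by the ground state of an auxiliary Gross-Pitaevskii problem on an interval. This gives their voltage-flux relation exactly, at any screening. The same ground state turns a conserved quantity of the dynamics into a sum of non-negative terms, which proves stability. We also give a time-optimal barrier protocol. To our knowledge, these voltage states, their voltage-flux relation and their stability have not been obtained before.

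Several of our tools come from other fields. The model is the classical version of the two-boundary sine-Gordon model, whose equilibrium Josephson current was studied in Ref.~\cite{Caux2002}. The existence of higher conserved quantities for such boundaries is known \cite{Ghoshal1994}. Our ansatz adapts a separation of variables that Wente used for surfaces of constant mean curvature \cite{Wente1992,Cerezo2024}. Higher conserved quantities and modulation equations are established tools for soliton stability \cite{Maddocks1993,Weinstein1985}, and the protocol applies boundary control of the wave equation \cite{Russell1978}.

We set up the model in Sec.~\ref{sec:method} and give the barrier protocol in Sec.~\ref{sec:protocol}. In Sec.~\ref{sec:slips} we construct the voltage states, and in Sec.~\ref{sec:stability} we prove their stability. Section~\ref{sec:vphi} contains the voltage-flux relation and Sec.~\ref{sec:con} our conclusions.

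\section{Hydrodynamic method}\label{sec:method}

We consider bosons of mass $M$, line density $n$ and sound velocity $c_s$ on a ring of circumference $2\ell$. Two identical tunnel barriers with velocities $v_1(t)$ and $v_2(t)$ divide the ring into arcs $L$ and $R$ of length $\ell$, where $L$ lies ahead of barrier 1. In both arcs we measure the position $x$ from barrier 1. Up to a phase common to both arcs, the phases $\theta_{L,R}$ and density deviations $\delta n_{L,R}$ obey
\begin{equation}
\hbar\,\partial_t\theta=-\frac{Mc_s^2}{n}\,\delta n,\qquad
\partial_t\delta n=-\frac{\hbar n}{M}\,\partial_x^2\theta .
\end{equation}
The current from $L$ to $R$ through barrier $i$ is $I_c\sin\phi_i$, where $\phi_i$ is the value of $u=\theta_R-\theta_L$ at that barrier. Particle conservation at barrier 1 requires
\begin{equation}
\frac{\hbar}{M}\partial_x\theta_L=-\frac{\hbar}{M}\partial_x\theta_R=v_1-\frac{I_c}{n}\sin\phi_1 .
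\end{equation}
At barrier 2 the right-hand side is $v_2+(I_c/n)\sin\phi_2$. The sum $\theta_L+\theta_R$ therefore decouples from the barriers.

We measure length in units of $\ell$ and time in units of the sound transit time $\tau=\ell/c_s$. With the velocity quantum $v_0=\pi\hbar/(M\ell)$, the flux, bias and junction strength are
\begin{equation}
\Phi=\frac{v_1+v_2}{2v_0},\qquad b=2\pi\frac{v_1-v_2}{v_0},\qquad a=\frac{2\pi I_c}{nv_0}=\pi\beta_L ,
\end{equation}
where $\beta_L$ is the usual screening parameter. Subscripts $x$ and $t$ denote derivatives. With $p=u_t$ and $s=u_x+2\pi\Phi$, the equations of motion are
\begin{equation}\label{eq:model}
u_{tt}=u_{xx},\qquad s(0,t)=a\sin\phi_1-\frac b2,\qquad s(1,t)=-a\sin\phi_2+\frac b2 .
\end{equation}
During each transit time the waves arriving at the barriers are known, and each boundary condition is a first-order differential equation for $\phi_i$. The solution is therefore unique and exists for all times. We consider smooth solutions throughout. The energy and its rate of change are
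\begin{align}
E&=\frac12\int_0^1(p^2+s^2)\,dx-a(\cos\phi_1+\cos\phi_2),\label{eq:E}\\
\dot E&=\frac b2(\dot\phi_1+\dot\phi_2)+2\pi\dot\Phi\int_0^1 s\,dx-\dot a\,(\cos\phi_1+\cos\phi_2).\label{eq:Edot}
\end{align}

Our observable is the voltage $V$, the time average of $\int_0^1p\,dx$. It gives the mean chemical potential difference and the mean imbalance $\Delta n=n_L-n_R$ through
\begin{equation}
\Delta\mu=\frac{\hbar}{\tau}V,\qquad \frac{\Delta n}{n}=\frac{\xi}{\ell}V,\qquad \xi=\frac{\hbar}{Mc_s}.
\end{equation}
By a voltage state we mean a solution with $b=0$ and constant $\Phi$ in which $u$ advances by $2\pi$ in each period $T$. Each junction then undergoes one phase slip per period, and $V=2\pi/T$.

Equation~(\ref{eq:model}) is the leading order in $\xi/\ell$ at fixed $\beta_L$. In this limit $I_c/(nc_s)=a\xi/(2\ell)$ is small, as are $\delta n/n$ and the relative change of the arc lengths. The model omits dispersion, phonon interactions in the bulk, and thermal and quantum fluctuations. All exact statements below refer to Eq.~(\ref{eq:model}). For the parameters of Ref.~\cite{Kiehn2022}, a lowest-band estimate with $\ell=125\,\mu$m gives $c_s\approx3.2$\,mm/s, $\xi\approx1.6\,\mu$m and $\tau\approx39$\,ms.

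\section{Implementation without a relaxation stage}\label{sec:protocol}

The two barrier velocities suffice to steer the condensate from rest, $u=0$, into any solution at constant flux. We write the target as $u_*=f(t-x)+g(t+x)$. Let $r(y)$ be a smooth step with $r=0$ for $y\le0$ and $r=1$ for $y\ge t_r$, and set
\begin{equation}\label{eq:steer}
u(x,t)=r(t-x)f(t-x)+r(t+x-1)g(t+x).
\end{equation}
This function solves the wave equation, vanishes for $t\le0$, and equals $u_*$ for $t\ge1+t_r$. It satisfies both boundary conditions if the barriers move with
\begin{equation}\label{eq:velocities}
v_1(t)=\frac{v_0}{2\pi}\bigl[a\sin u-u_x\bigr]_{x=0},\qquad
v_2(t)=-\frac{v_0}{2\pi}\bigl[a\sin u+u_x\bigr]_{x=1}.
\end{equation}
By uniqueness, this motion produces the target exactly at time $1+t_r$, for any $t_r>0$ and any $a$. Afterwards both barriers move with the velocity $\Phi v_0$.

No barrier motion does this in less than one transit time. At a time $t<1$, the right-moving wave $u_t-u_x$ still vanishes for $x>t$, and the left-moving wave $u_t+u_x$ vanishes for $x<1-t$. A target that is analytic in $x$ would therefore have to be the condensate at rest. The static states and the voltage states below are analytic.

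Choosing the static state of lowest energy as the target replaces the relaxation stage of Ref.~\cite{Kiehn2022}. Choosing a voltage state replaces the bias stage as well. For $\Phi$ and $a$ of order one, $t_r=1$ keeps the density perturbations of relative order $\xi/\ell$. The protocol then lasts $2\tau\approx78$\,ms, compared with $2.2$\,s. It requires the values of $a$ and $\Phi$ as input. We treat the response to an unknown additional rotation in Sec.~\ref{sec:vphi}.

\section{Periodic phase slip dynamics}\label{sec:slips}

We now set $b=0$, keep $\Phi$ constant, and use $\chi=u+2\pi\Phi x$. Then $p=\chi_t$, $s=\chi_x$, $\phi_1=\chi(0)$ and $\phi_2=\chi(1)-2\pi\Phi$, so the dynamics has period one in $\Phi$. We take $0<\Phi<1$ and define $\Theta=\pi(1-2\Phi)$.

For a real parameter $\Lambda$, let the complex function $B(x)$ minimize
\begin{equation}\label{eq:F}
F[B]=\int_0^1\Bigl[|B'|^2+\bigl(|B|^2-\Lambda/2\bigr)^2\Bigr]dx,\qquad B(0)=a,\quad B(1)=ae^{i\Theta}.
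\end{equation}
This auxiliary field is not the condensate wave function. It is unique, see Appendix~\ref{app:ground}, and obeys the stationary Gross-Pitaevskii equation
\begin{equation}\label{eq:GP}
B''+WB=0,\qquad W=\Lambda-2|B|^2 .
\end{equation}
We define real functions $C$, $S$ and $P$ of the two variables $x$ and $\chi$ by
\begin{equation}\label{eq:P}
C+iS=Be^{i\chi},\qquad P=S^2-2\,\re(B'e^{i\chi})+W .
\end{equation}
If $P>0$, a voltage state is given by the first-order system
\begin{equation}\label{eq:first}
\chi_x=S(x,\chi),\qquad \chi_t=\sqrt{P(x,\chi)} .
\end{equation}

To prove this, we write $B'e^{i\chi}=C_1+iS_1$ and $D=\partial_x+S\partial_\chi$. Equation~(\ref{eq:GP}) gives
\begin{equation}
DS=S_1+CS,\qquad DC=C_1-S^2,\qquad DC_1=-WC-SS_1,\qquad W'=-4(CC_1+SS_1).
\end{equation}
Inserting these into Eq.~(\ref{eq:P}), we find
\begin{equation}\label{eq:identities}
DP=2CP,\qquad \tfrac12\partial_\chi P=DS,\qquad 2DC=W-P-S^2 .
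\end{equation}
The first identity shows that both mixed derivatives of $\chi$ in Eq.~(\ref{eq:first}) equal $C\sqrt P$. The system therefore has a solution, unique up to a shift of time. The second identity is the wave equation $\chi_{tt}=\chi_{xx}$. The boundary values of $B$ give $C+iS=ae^{i\phi_1}$ at $x=0$ and $C+iS=-ae^{i\phi_2}$ at $x=1$, so both junction conditions hold. Integrating the third identity over $x$ gives the energy. We obtain
\begin{equation}\label{eq:ET}
E=\frac12\int_0^1W\,dx,\qquad T=\int_0^{2\pi}\frac{d\chi}{\sqrt{P(x,\chi)}} .
\end{equation}
The period is the same at every $x$, because $\chi_x=S$ is invariant under $\chi\to\chi+2\pi$.

In Appendix~\ref{app:ground} we show that $E$ increases strictly from $-\infty$ to $\infty$ with $\Lambda$. Each energy thus determines one function $B$. In Appendix~\ref{app:threshold} we show that $P>0$ if and only if $E>E_c$, where
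\begin{equation}\label{eq:Ec}
E_c=\begin{cases}\Theta^2/2,&|\Theta|\le a,\\[2pt]
\tfrac12a^2\sin^2\alpha+2a\cos\alpha,&|\Theta|>a,\end{cases}
\end{equation}
and $\alpha\in(0,\pi/2)$ is the unique root of $\pi-2\alpha+a\sin\alpha=|\Theta|$. We have therefore found a voltage state for every screening parameter, every non-integer flux and every energy above $E_c$. From here on the term refers to this family.

\section{Stability of the voltage state}\label{sec:stability}

A voltage state drives both junctions periodically, so it could in principle decay into phonons. We exclude this with a second conserved quantity. With $e=p^2+s^2$, let
\begin{equation}
G=\int_0^1\gamma\,dx+\sum_{i=1,2}\Bigl(a\,e_i\cos\phi_i+\frac23a^3\cos^3\phi_i\Bigr),\qquad
\gamma=p_x^2+s_x^2-\frac{e^2}{4}-p^2s^2 ,
\end{equation}
where $e_i$ is the value of $e$ at junction $i$. From $p_t=s_x$ and $s_t=p_x$ we obtain $\gamma_t=(2p_xs_x-pse)_x$. Let $\tilde C=a\cos\phi_1$ at $x=0$ and $\tilde C=-a\cos\phi_2$ at $x=1$. At both ends the junction conditions imply $p_x=s_t=\tilde Cp$ and $\tilde C_t=-ps$. Hence
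\begin{equation}
\partial_t\bigl(\tilde Ce+\tfrac23\tilde C^3\bigr)=2p_xs_x-pse
\end{equation}
at both ends, and $G$ is conserved.

Now take an arbitrary solution at a fixed time, and let $B$ and $W$ belong to its energy. We extend $\tilde C$ to the interval and define a trial function $\tilde B$ by
\begin{equation}\label{eq:trial}
\tilde C(x)=a\cos\phi_1+\frac12\int_0^x(W-e)\,dx',\qquad \tilde B=(\tilde C+is)e^{-i\chi}.
\end{equation}
Equality of the energies (\ref{eq:E}) and (\ref{eq:ET}) gives $\tilde C(1)=-a\cos\phi_2$, as required. Therefore $\tilde B$ has the boundary values of $B$, and $\eta=\tilde B-B$ vanishes at both ends. Using $\tilde B'e^{i\chi}=\tilde C'+s^2+i(s_x-\tilde Cs)$ and $2\tilde C'=W-e$, we find
\begin{align}
(p_x-\tilde Cp)^2+|\tilde B'|^2-W|\tilde B|^2
&=p_x^2+s_x^2-\tilde Ce_x+\tilde C^2(e-W)+(\tilde C'+s^2)^2-Ws^2\nonumber\\
&=\gamma-\partial_x\bigl(\tilde Ce+\tfrac23\tilde C^3\bigr)+\tfrac14W^2 .
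\end{align}
We integrate over $x$. The terms linear in $\eta$ vanish by Eq.~(\ref{eq:GP}), which leaves
\begin{equation}\label{eq:squares}
\epsilon^2\equiv G-G_0(E)=\int_0^1(p_x-\tilde Cp)^2dx+\int_0^1\bigl(|\eta'|^2-W|\eta|^2\bigr)dx ,
\end{equation}
with $G_0=\int_0^1(|B'|^2-W|B|^2-W^2/4)\,dx$.

Equation~(\ref{eq:squares}) holds without any expansion. Its last integral is positive definite, see Appendix~\ref{app:ground}. For $E>E_c$, both integrals vanish precisely on the voltage state and its time reverse. These are therefore the only states that minimize $G$ at the given energy.

Since $\epsilon$ is conserved, it bounds the deviation from the voltage state at all times. In Appendix~\ref{app:stability} we deduce the following. A solution with $E>E_c$, sufficiently small $\epsilon$, and $p>0$ initially stays within $O(\epsilon)$ of the orbit of the voltage state, in the norm of $H^1\times L^2$ for $(\chi,p)$. Its voltage, averaged over long times, is
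\begin{equation}\label{eq:robust}
\overline V=V(E,\Phi)+O(\epsilon^2).
\end{equation}
At a given energy, small preparation errors thus change the voltage only in second order.

\section{Exact voltage-flux relation}\label{sec:vphi}

Stationary solutions of Eq.~(\ref{eq:GP}) are elliptic functions \cite{Carr2000}. In Appendix~\ref{app:elliptic} we show that, for $E>E_c$,
\begin{equation}\label{eq:rho}
|B|^2=\lambda^2\bigl[h+m\,\sn^2\bigl(\lambda(x-\tfrac12)\,|\,m\bigr)\bigr],\qquad \Lambda=\lambda^2(1+m+3h),
\end{equation}
with $\lambda>0$, $h>0$ and $-h\le m<1$. The elliptic parameter $m$ may be negative. Evaluating Eq.~(\ref{eq:ET}) and the boundary values of $B$ gives our main result,
\begin{subequations}\label{eq:main}
\begin{align}
V&=\frac{\pi\lambda}{2K(m)},\label{eq:mainV}\\
\pi|1-2\Phi|&=2\sqrt{h(h+1)(h+m)}\int_0^{\lambda/2}\frac{dy}{h+m\,\sn^2(y|m)},\label{eq:mainPhi}\\
(\pi\beta_L)^2&=\lambda^2\bigl[h+m\,\sn^2(\lambda/2\,|\,m)\bigr],\label{eq:maina}\\
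E&=\frac{\lambda^2}{2}(h+m-1)+2\lambda\int_0^{\lambda/2}\dn^2(y|m)\,dy ,\label{eq:mainE}
\end{align}
\end{subequations}
where $K$ is the complete elliptic integral. The last three equations have exactly one solution in the stated range with $\lambda<2K(m)$, and the first gives its voltage. The voltage is even and periodic in $\Phi$.

The ring has no shunt resistor, so the work done by a bias accumulates. The quantity that replaces the bias current of an electronic SQUID is the action
\begin{equation}\label{eq:Q}
Q=\frac1{2\pi}\int_0^Tdt\int_0^1p\,u_t\,dx=\frac1{2\pi}\int_0^1dx\int_0^{2\pi}\sqrt P\,d\chi ,
\end{equation}
which we call the bias charge. Varying the orbit and integrating by parts over one period gives $2\pi\,dQ=\int_0^Tdt\int_0^1(p\,dp-s_x\,du)\,dx$. Comparison with the variation of Eq.~(\ref{eq:E}) yields
\begin{equation}\label{eq:firstlaw}
dE=V\,dQ+2\pi\Bigl\langle\int_0^1s\,dx\Bigr\rangle d\Phi-\langle\cos\phi_1+\cos\phi_2\rangle\,da ,
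\end{equation}
where the brackets denote the average over a period. In particular, $Q$ increases strictly with $E$ from a threshold value $Q_c$. Equations~(\ref{eq:main}) and (\ref{eq:Q}) therefore define a single-valued function $V(Q,\Phi,a)$.

This function determines the response of the device. We start in a voltage state and apply smooth pulses $b(t)$, $\dot\Phi(t)$ and $\dot a(t)$ of fixed shape and small amplitude $\delta$, at a time uniformly distributed over the period. They change the flux by $\Delta\Phi$, change $a$ by $\Delta a$, and move the barriers toward each other by a distance $d$, where $\int b\,dt=2d/\xi$. To first order in $\delta$, we may evaluate Eq.~(\ref{eq:Edot}) on the unperturbed orbit. Its average over the starting time is Eq.~(\ref{eq:firstlaw}) with $dQ=b\,dt$. The final state has $\epsilon=O(\delta)$, since it depends smoothly on the pulses. Equation~(\ref{eq:robust}) then gives the mean final voltage
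\begin{equation}\label{eq:response}
V\bigl(Q+2d/\xi,\ \Phi+\Delta\Phi,\ a+\Delta a\bigr)+O(\delta^2).
\end{equation}
Thus $\partial V/\partial\Phi$ at fixed $Q$ is the transfer function for an unknown small rotation, and the barrier displacement controls $Q$.

For slow changes of finite size, the usual adiabatic approximation extends this rule to $Q=2d/\xi$, as long as $Q>Q_c$. It suggests a flux-independent preparation, in which opaque barriers are displaced by $d<\pi\xi/2$ and then lowered slowly. We have not proved an error bound for this approximation, and none of our other results uses it.

We now discuss four consequences of Eq.~(\ref{eq:main}).

First, the plane wave $B=ae^{i\Theta x}$ is the minimizer at $E=\Theta^2/2$, and it gives $P=(S+\Theta)^2$. For $|\Theta|>a$ we obtain the elementary solution
\begin{equation}\label{eq:elementary}
V=\sqrt{Q^2-\pi^2\beta_L^2}\qquad\text{at}\qquad\Phi=\frac12\pm\frac{Q}{2\pi}.
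\end{equation}
For example, $\beta_L=1/2$ and $Q=2$ give $V\approx1.24$ at $\Phi\approx0.18$. This is $\Delta n/n\approx1.6\,\%$ for the parameters of Sec.~\ref{sec:method}.

Second, for $|\Theta|\le a$ the same plane wave lies at the threshold, and Eq.~(\ref{eq:Q}) gives
\begin{equation}
Q_c=\frac2\pi\Bigl[\sqrt{a^2-\Theta^2}+\Theta\arcsin\frac{\Theta}{a}\Bigr].
\end{equation}
This equals $2\beta_L$ at half-integer flux and increases strictly with $|\Theta|$. Choose $Q$ between $2\beta_L$ and the value of $Q_c$ at $|\Theta|=\min(a,\pi)$. The voltage is then positive at half-integer flux. It falls to zero at the flux where $Q_c=Q$, because $P$ acquires a double zero there and $T$ diverges. Full modulation of the voltage is therefore possible at every screening parameter.

Third, the voltage obeys $V<\pi$ for every bias charge, see Appendix~\ref{app:elliptic}. The Josephson frequency of these states stays below the lowest phonon frequency $\pi c_s/\ell$. For the parameters above, this bounds $\Delta n/n$ by about $4\,\%$.

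Fourth, we expand in $a$ at fixed $\Lambda=\kappa^2<\pi^2$. To leading order, $B=a[\sin\kappa(1-x)+e^{i\Theta}\sin\kappa x]/\sin\kappa$. Averaging $P^{\pm1/2}$ over $\chi$ gives
\begin{equation}
Q=\kappa-\int_0^1\Bigl(\frac{3|B|^2}{4\kappa}+\frac{|B'|^2}{4\kappa^3}\Bigr)dx,\qquad
V=\kappa-\int_0^1\Bigl(\frac{3|B|^2}{4\kappa}+\frac{3|B'|^2}{4\kappa^3}\Bigr)dx,
\end{equation}
up to $O(a^4)$. For $0<Q<\pi$ it follows that
\begin{equation}\label{eq:weak}
V=Q-\frac{\pi^2\beta_L^2}{2Q\sin^2Q}\Bigl[1+\frac{\sin2Q}{2Q}+\Bigl(\cos Q+\frac{\sin Q}{Q}\Bigr)\cos2\pi\Phi\Bigr]+O(\beta_L^4).
\end{equation}
At $\cos2\pi\Phi=-\cos Q$ this agrees with Eq.~(\ref{eq:elementary}). For small $Q$ the maxima lie at half-integer flux, as they do in Ref.~\cite{Kiehn2022}. The oscillation changes sign where $\tan Q=-Q$, at $Q\approx2.03$. Above this value the half-integer points are minima.

The two-mode model is recovered for $a\to0$ with $\Lambda=O(a)$. Then $P\simeq\Lambda+4a\cos(\pi\Phi)\cos(\chi-\pi\Phi)$, which describes a pendulum with critical current $2I_c|\cos\pi\Phi|$. For weak coupling the pendulum gives $V\simeq Q-2a^2\cos^2(\pi\Phi)/Q^3$. It contains neither the sign change nor the bound $V<\pi$, although both occur at arbitrarily small $\beta_L$.

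\section{Conclusions}\label{sec:con}

We have obtained the voltage-flux relation of a quasi-1D atomtronic SQUID in closed parametric form, Eq.~(\ref{eq:main}), with all sound modes included and for arbitrary screening. The voltage states minimize a conserved quantity at fixed energy and are nonlinearly stable. The barrier motion of Eq.~(\ref{eq:velocities}) prepares them in any time longer than one sound transit time, without waiting for relaxation.

These results hold for equal arcs, non-integer flux and the zero-temperature hydrodynamic model. They describe a coherent mode of operation, distinct from the continuously biased ring with thermal fluctuations that was simulated in Ref.~\cite{Kiehn2022}. In an experiment, the terms omitted from the model will limit the lifetime of the voltage state. The sign change in Eq.~(\ref{eq:weak}) offers a direct test of the role of sound in the device.

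\appendix

\section{Auxiliary ground state}\label{app:ground}

The functional (\ref{eq:F}) is non-negative and coercive on $H^1$. A minimizer exists and solves Eq.~(\ref{eq:GP}). We write it as $B=e^{i\Theta/2}(X+iY)$ with real $X$ and $Y$. At both ends $X=a\cos(\Theta/2)>0$. Replacing $X$ by $|X|$ leaves $F$ unchanged, so we may take $X\ge0$. Since $X''+WX=0$, an interior zero would be a double zero and force $X\equiv0$. Hence $X>0$.

For any solution with $X>0$, and any $\eta$ vanishing at both ends, integration by parts gives
\begin{equation}\label{eq:positive}
H[\eta]\equiv\int_0^1\bigl(|\eta'|^2-W|\eta|^2\bigr)dx=\int_0^1X^2\bigl|(\eta/X)'\bigr|^2dx\ \ge\ c_0\int_0^1|\eta'|^2dx
\end{equation}
with a constant $c_0>0$. Moreover,
\begin{equation}\label{eq:Fdiff}
F[B+\eta]-F[B]=H[\eta]+\int_0^1\bigl(|B+\eta|^2-|B|^2\bigr)^2dx .
\end{equation}
Such a solution is therefore the unique minimizer.

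The current $j=\im(B^*B')$ is constant, so the phase of a solution without zeros is monotonic. It follows that a solution is the minimizer if and only if it has no zeros and its phase changes by exactly $\Theta$ across the interval.

By Eq.~(\ref{eq:Fdiff}) the Hessian of $F$ is positive definite, so $B$ depends smoothly on $\Lambda$, $a$ and $\Phi$. Let $\rho=|B|^2$. We differentiate Eq.~(\ref{eq:GP}) with respect to $\Lambda$, multiply by $\partial_\Lambda B^*$, and integrate the real part. This gives
\begin{equation}
H[\partial_\Lambda B]+\int_0^1(\partial_\Lambda\rho)^2dx=\frac y2,\qquad y=\int_0^1\partial_\Lambda\rho\,dx .
\end{equation}
Since $\partial_\Lambda B\ne0$, the Cauchy-Schwarz inequality yields $y^2<y/2$. Thus $dE/d\Lambda=\frac12-y>0$.

We have $E\le\Lambda/2$, so $E\to-\infty$ as $\Lambda\to-\infty$. Equation~(\ref{eq:positive}) with $\eta=\sin\pi x$ shows that $W<\pi^2$ somewhere, that is,
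\begin{equation}\label{eq:maxrho}
\max\rho>(\Lambda-\pi^2)/2 .
\end{equation}
For large $\Lambda$ it follows that
\begin{equation}
F_{\min}\ge\int_0^1|B'||W|\,dx\ge\int_a^{\sqrt{(\Lambda-\pi^2)/2}}(\Lambda-2z^2)\,dz ,
\end{equation}
which grows as $\Lambda^{3/2}$. Because $E=dF_{\min}/d\Lambda$ is increasing, $E\to\infty$ as $\Lambda\to\infty$.

\section{Threshold of the voltage state}\label{app:threshold}

By $DP=2CP$, the sign of $P$ is constant along each curve $\chi_x=S$. The sign of $\min_\chi P$ is therefore independent of $x$. For $\Lambda\le0$ it is negative, since the average of $P$ over $\chi$ is $\Lambda-3\rho/2$.

For $\Lambda>\pi^2+2a^2$, Eq.~(\ref{eq:maxrho}) shows that $\rho$ has an interior maximum above $a^2$. At that point $B'=ikB$ with real $k$, and
\begin{equation}\label{eq:Pcrit}
P=(S+k)^2+W-k^2,\qquad \rho''=2\rho\,(k^2-W)\le0 .
\end{equation}
Equality would make $B$ a plane wave, by uniqueness for Eq.~(\ref{eq:GP}), and $\rho$ would be constant. Hence $W>k^2$ and $P>0$.

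It remains to show that $\min_\chi P$ can vanish only at the energy (\ref{eq:Ec}). If it vanishes, there is a curve $\chi_x=S$ on which $P=\partial_\chi P=0$ and $\partial_\chi^2P\ge0$. By Eq.~(\ref{eq:identities}), $S$ has a constant value $s$ on this curve, and $E=s^2/2+C(1)-C(0)$. Since $|B|=a$ at both ends, $C(1)=\pm C(0)$. The phase of $B=(C+is)e^{-i\chi}$ must change by exactly $\Theta$.

If $C(1)=C(0)$, this phase change is $-s$. Then $|\Theta|=|s|\le a$ and $E=\Theta^2/2$.

Otherwise $C(1)=-C(0)\ne0$, and $s\ne0$ because $B$ has no zeros. Along the curve, $C'+C^2=\frac12\partial_\chi^2P\ge0$. The function $\exp\int_0^xC\,dx'$ is therefore convex, which forces $C(0)<0$. We write $C(0)=-a\cos\alpha$ and $|s|=a\sin\alpha$ with $0<\alpha<\pi/2$. The phase change gives $|\Theta|=\pi-2\alpha+a\sin\alpha$, and the energy is $\frac12a^2\sin^2\alpha+2a\cos\alpha$. The function $\pi-2\alpha+a\sin\alpha$ is strictly concave, with end values $\pi$ and $a$. It takes the value $|\Theta|<\pi$ exactly once if $a<|\Theta|$, and never otherwise.

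For each $a$ and $\Phi$ there is thus one possible energy. By continuity, $\min_\chi P$ changes sign there and nowhere else.

\section{Stability estimates}\label{app:stability}

All estimates in this appendix are uniform in time. Equations~(\ref{eq:squares}) and (\ref{eq:positive}) show that $\eta'$ and $p_x-\tilde Cp$ are $O(\epsilon)$ in $L^2$, and hence that $\eta=O(\epsilon)$ pointwise. Equation~(\ref{eq:trial}) gives
\begin{equation}
\tilde C-C+i(s-S)=\eta e^{i\chi},\qquad p^2-P=s^2-S^2-2\,\re(\eta'e^{i\chi}).
\end{equation}
Thus $\tilde C$ is bounded, $\chi_x=S+O(\epsilon)$ pointwise, and $p^2=P+O(\epsilon)$ in $L^2$.

Since $P$ has a positive minimum, $|p|$ is bounded away from zero at some point $x_0$. Integrating $p_x-\tilde Cp$ gives $p(x)=p(x_0)\exp\int_{x_0}^x\tilde C\,dx'+O(\epsilon)$. So $p$ has no zeros, and by continuity it keeps its initial sign. It follows that $p=\sqrt P+O(\epsilon)$ in $L^2$. By Gronwall's inequality in $x$, the state is within $O(\epsilon)$ of the point of the exact orbit with the same $\phi_1$. For $\epsilon=0$ this also identifies the minimizers of $G$.

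To obtain Eq.~(\ref{eq:robust}), let $U(\vartheta,E)=(\chi,p)$ denote the exact orbit, parametrized by $\vartheta=Vt$. Subscripts $\vartheta$ and $E$ denote derivatives. We define
\begin{equation}
\omega\bigl((\chi_1,p_1),(\chi_2,p_2)\bigr)=\int_0^1(\chi_1p_2-p_1\chi_2)\,dx,\qquad A(\chi,p)=(p,\chi_{xx}).
\end{equation}
Then $AU=VU_\vartheta$ and $AU_E=VU_{E\vartheta}+V_EU_\vartheta$. The first variation of the energy in a direction $Z$ is $V\omega(U_\vartheta,Z)$, so $\omega(U_\vartheta,U_E)=1/V$.

By the implicit function theorem, we can write the perturbed solution as $U(\vartheta(t),E)+Z$ with $Z=O(\epsilon)$ and $\omega(U_E,Z)=0$. Both states have the same energy, so $\omega(U_\vartheta,Z)=O(\epsilon^2)$. The sum $\omega(U_E,AZ)+\omega(AU_E,Z)$ is a Wronskian evaluated at the two ends. It is $O(\epsilon^2)$, because $U_E$ satisfies the linearized junction conditions and $Z$ satisfies them up to $O(\epsilon^2)$. Differentiating $\omega(U_E,Z)=0$ in time, with $\dot Z=AZ+(V-\dot\vartheta)U_\vartheta$, now gives
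\begin{equation}
(\dot\vartheta-V)\bigl[1/V+\omega(U_{E\vartheta},Z)\bigr]=O(\epsilon^2).
\end{equation}
Hence $\dot\vartheta=V+O(\epsilon^2)$. The difference $\int_0^1\chi\,dx-\vartheta$ is bounded, and Eq.~(\ref{eq:robust}) follows.

\section{Elliptic form of the voltage-flux relation}\label{app:elliptic}

Uniqueness implies $B(1-x)=e^{i\Theta}B^*(x)$. At $x=1/2$ we therefore have $B'=ikB$ with real $k$, and $P$ has the form in Eq.~(\ref{eq:Pcrit}). We denote the values of $\rho$ and $W$ there by $\rho_0$ and $W_0$. With $S=\sqrt{\rho_0}\cos\psi$ and $z=\tan(\psi/2)$, the period becomes
\begin{equation}
T=4\int_0^\infty\frac{dz}{\sqrt{P_++2(W_0-\rho_0)z^2+P_-z^4}},\qquad P_\pm=W_0+\rho_0\pm2k\sqrt{\rho_0}.
\end{equation}
Positivity of $P$ is equivalent to $P_\pm>0$ and $W_0-\rho_0>-\sqrt{P_+P_-}$. We can therefore define $\lambda>0$, $m<1$ and $h>0$ by
\begin{equation}\label{eq:param}
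\lambda^2(1+m)=W_0-\rho_0,\qquad\lambda^2(1-m)=\sqrt{P_+P_-},\qquad\lambda^2h=\rho_0 .
\end{equation}
The substitutions $z=\lambda y/\sqrt{P_-}$ and $2w=y-(1-m)/y$ give
\begin{equation}
T=\frac4\lambda\int_0^\infty\frac{dw}{\sqrt{(w^2+1)(w^2+1-m)}}=\frac{4K(m)}{\lambda},
\end{equation}
which is Eq.~(\ref{eq:mainV}).

Equation~(\ref{eq:param}) also gives $\Lambda=\lambda^2(1+m+3h)$ and $j^2=k^2\rho_0^2=\lambda^6h(h+1)(h+m)$, so $h+m\ge0$. The quantity $c_1=|B'|^2+\Lambda\rho-\rho^2$ is constant by Eq.~(\ref{eq:GP}), and
\begin{equation}
\tfrac14\rho'^2=\rho^3-\Lambda\rho^2+c_1\rho-j^2=(\rho-\lambda^2h)\bigl(\rho-\lambda^2(h+m)\bigr)\bigl(\rho-\lambda^2(h+1)\bigr).
\end{equation}
The factorization follows from the root $\rho_0$ together with the sum and the product of the roots. The solution with $\rho=\rho_0$ and $\rho''=2\rho_0(k^2-W_0)=2\lambda^4m$ at $x=1/2$ is Eq.~(\ref{eq:rho}). The relations $\Theta=j\int_0^1dx/\rho$, $\rho(0)=a^2$ and $E=\Lambda/2-\int_0^1\rho\,dx$ are Eqs.~(\ref{eq:mainPhi})--(\ref{eq:mainE}).

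Suppose that $\lambda\ge2K(m)$. If $h+m=0$, then $B$ has a zero, which is excluded. If $h+m>0$, we substitute $\sn\,y=\sin\varphi$ in Eq.~(\ref{eq:mainPhi}) and use $1-m\sin^2\varphi\le h+1$. This gives
\begin{equation}
|\Theta|\ge2\sqrt{h(h+m)}\int_0^{\pi/2}\frac{d\varphi}{h+m\sin^2\varphi}=\pi ,
\end{equation}
which is also excluded. Hence $\lambda<2K(m)$ and $V<\pi$.

Conversely, any solution of Eqs.~(\ref{eq:mainPhi})--(\ref{eq:mainE}) in the stated range with $\lambda<2K(m)$ defines a solution $B$ without zeros and with phase change $\Theta$. By Appendix~\ref{app:ground} it is the minimizer at energy $E$, so $(\lambda,m,h)$ is unique.

\begin{thebibliography}{99}
\bibitem{Amico2021} L. Amico \emph{et al.}, Roadmap on Atomtronics: State of the art and perspective, AVS Quantum Sci. \textbf{3}, 039201 (2021).
\bibitem{Clarke} J. Clarke and A. I. Braginski (eds.), \emph{The SQUID Handbook} (Wiley, 2006).
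\bibitem{Giovanazzi2000} S. Giovanazzi, A. Smerzi, and S. Fantoni, Josephson effects in dilute Bose-Einstein condensates, Phys. Rev. Lett. \textbf{84}, 4521 (2000).
\bibitem{Ryu2013} C. Ryu, P. W. Blackburn, A. A. Blinova, and M. G. Boshier, Experimental realization of Josephson junctions for an atom SQUID, Phys. Rev. Lett. \textbf{111}, 205301 (2013).
\bibitem{Jendrzejewski2014} F. Jendrzejewski \emph{et al.}, Resistive flow in a weakly interacting Bose-Einstein condensate, Phys. Rev. Lett. \textbf{113}, 045305 (2014).
\bibitem{Gan2026} K. S. Gan, V. P. Singh, L. Amico, and R. Dumke, Josephson dynamics in two-dimensional ring-shaped condensates, Phys. Rev. Research \textbf{8}, 023190 (2026).
\bibitem{Ryu2020} C. Ryu, E. C. Samson, and M. G. Boshier, Quantum interference of currents in an atomtronic SQUID, Nat. Commun. \textbf{11}, 3338 (2020).
\bibitem{Kiehn2022} H. Kiehn, V. P. Singh, and L. Mathey, Implementation of an atomtronic SQUID in a strongly confined toroidal condensate, arXiv:2204.03000.
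\bibitem{Cataldo2020} H. M. Cataldo, dc to ac Josephson transition in a dc atom superconducting quantum interference device, arXiv:2008.00527.
\bibitem{Jezek2021} D. M. Jezek and H. M. Cataldo, Rotation-driven transition into coexistent Josephson modes in an atomtronic dc-SQUID, arXiv:2111.10254.
\bibitem{Nesti2026} G. Nesti and L. Pezz\`e, Rotation sensing via Josephson-frequency splitting in a toroidal superfluid, arXiv:2607.08345.
\bibitem{Pradhan2026} N. Pradhan, R. Kanamoto, M. Bhattacharya, and P. K. Mishra, Nonreciprocal Josephson dynamics of a $\mathcal{PT}$-symmetric atomtronic SQUID, arXiv:2611.14291.
\bibitem{Bidasyuk2016} Y. M. Bidasyuk, O. O. Prikhodko, and M. Weyrauch, Phonon-Josephson resonances in atomtronic circuits, arXiv:1607.06590.
\bibitem{Polo2018} J. Polo, V. Ahufinger, F. W. J. Hekking, and A. Minguzzi, Damping of Josephson oscillations in strongly correlated one-dimensional atomic gases, Phys. Rev. Lett. \textbf{121}, 090404 (2018).
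\bibitem{Sinha2008} U. Sinha, A. Sinha, and E. Tarte, On transmission line resonances in high $T_C$ dc SQUIDs, arXiv:0806.3187.
\bibitem{Caux2002} J.-S. Caux, H. Saleur, and F. Siano, Josephson current in Luttinger liquid-superconductor junctions, Phys. Rev. Lett. \textbf{88}, 106402 (2002).
\bibitem{Ghoshal1994} S. Ghoshal and A. Zamolodchikov, Boundary S matrix and boundary state in two-dimensional integrable quantum field theory, Int. J. Mod. Phys. A \textbf{9}, 3841 (1994).
\bibitem{Wente1992} H. C. Wente, Constant mean curvature immersions of Enneper type, Mem. Am. Math. Soc. \textbf{100}, no. 478 (1992).
\bibitem{Cerezo2024} A. Cerezo, I. Fern\'andez, and P. Mira, Free boundary CMC annuli in spherical and hyperbolic balls, arXiv:2403.04595.
\bibitem{Maddocks1993} J. H. Maddocks and R. L. Sachs, On the stability of KdV multi-solitons, Commun. Pure Appl. Math. \textbf{46}, 867 (1993).
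\bibitem{Weinstein1985} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. \textbf{16}, 472 (1985).
\bibitem{Russell1978} D. L. Russell, Controllability and stabilizability theory for linear partial differential equations: Recent progress and open questions, SIAM Rev. \textbf{20}, 639 (1978).
\bibitem{Carr2000} L. D. Carr, C. W. Clark, and W. P. Reinhardt, Stationary solutions of the one-dimensional nonlinear Schr\"odinger equation. I. Case of repulsive nonlinearity, Phys. Rev. A \textbf{62}, 063610 (2000).
\end{thebibliography}

\end{document}
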